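# The sharp convergence rate and the asymptotic error law for the dynamical Φ⁴₃ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupiainen proved that a time-cutoff regularisation of the dynamical $\Phi^4_3$ equation converges on a short random time interval. We determine the error of this regularisation, and of the usual spatial mollification, on every time interval. With the conventional counterterm and a standard cutoff, the error has exact order $\varepsilon\log(1/\varepsilon)$. One explicit additional counterterm reduces it to order $\varepsilon$. The error divided by $\varepsilon$ then converges in law to the solution of a linearised equation driven by a new, independent white noise. No further correction of the mass improves this rate.

## 1. Introduction

### 1.1 Setting

Let $\xi$ be space-time white noise on $\mathbb R\times\mathbb T^3$, with $\mathbb T=\mathbb R/\mathbb Z$, viewed as a periodic distribution on $\mathbb R^4$. Put $\xi_0=1_{t>0}\xi$. Let $G=G_0$ be the heat kernel of $\mathbb R^3$, extended by zero to $t\le0$. We consider both regularisations that appear in [K].

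* **(T) Time cutoff.** Here $G_\varepsilon=(1-\chi(t/\varepsilon^2))G$, where $\chi$ is smooth, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. We let $\rho$ be the Dirac mass.
* **(S) Spatial mollification.** Here $G_\varepsilon=G$, and $\rho$ is a smooth even function on $\mathbb R^3$ with integral one and support in the unit ball.

Set $\rho_\varepsilon=\varepsilon^{-3}\rho(\cdot/\varepsilon)$ and $\xi_\varepsilon=\rho_\varepsilon*_x\xi_0$, and let $\rho_0$ be the Dirac mass. The regularised equation is
$$\varphi_\varepsilon=G_\varepsilon*(\xi_\varepsilon-\varphi_\varepsilon^3-r_\varepsilon\varphi_\varepsilon),\qquad \varphi_\varepsilon=0\ \text{ for }t\le0. \tag{1.1}$$
It has a unique continuous solution for all times. In case (T) it is a delay equation, solved step by step, and the solution is smooth. In case (S) one subtracts $G*\xi_\varepsilon$ and uses the maximum principle.

### 1.2 Previous results

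Local convergence of renormalised approximations is due to Hairer [H1] and Catellier–Chouk [CC]. Kupiainen [K, Theorem 1] treats (T) with a counterterm $r+m_1\varepsilon^{-1}+m_2\log\varepsilon+m_3$. He obtains almost sure convergence in $\mathcal D'$ on a random interval $[0,t(\xi)]$, to a limit independent of $\chi$.

The limit was shown to be global by Mourrat–Weber [MW]; see also [GH, MoW]. Duch [D] extended the renormalisation group method to the full subcritical regime, where global bounds are given in [CMW, DGR]. The stability estimates of these theories yield a small positive rate of convergence. To my knowledge, the true rate for $\Phi^4_3$ was not known.

The closest result is that of Gerencsér, Hsu and Steele [GHS]. For the KPZ equation they prove the sharp rate $1/2$ and identify the limit of the rescaled error. They name $\Phi^4$ as an expected extension, and note that one compatibility property used in their proof fails for $\Phi^4_3$.

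### 1.3 The result

Write $z=(t,x)$, $|z|=\max(|t|^{1/2},|x_1|,|x_2|,|x_3|)$ and $\mu z=(\mu^2t,\mu x)$. For a large integer $s$ and a scale $\mu\in(0,1]$, put
$$\|u\|_\mu=\max_{|l|\le s}\mu^{2l_0+l_1+l_2+l_3}\|\partial^lu\|_\infty .$$
A *$\mu$-test function at $z$* is an $h\in C^s$ supported in $B(z,\mu)$ with $\|h\|_\mu\le\mu^{-5}$.

For a periodic distribution $f$ supported in $\{t\ge0\}$, let $|f|_{\mu,T}$ be the supremum of $|\langle f,h\rangle|$ over $\mu$-test functions supported in $\{t\le T\}$. For $\alpha<0$, the seminorms $[f]_{\alpha,T}=\sup_{\mu\le1}\mu^{-\alpha}|f|_{\mu,T}$ define the local parabolic Hölder–Besov space $\mathscr C^\alpha$.

Let $\mathcal G_i=\rho_i*_xG_i$ and $\mathcal C_{ij}=\mathcal G_i*\check{\mathcal G}_j$, where $\check f(z)=f(-z)$. Define
$$I=\int_{\mathbb R^4}(G_1\mathcal C_{11}-G\,\mathcal C_{00}),\qquad \sigma^2=6\int_{\mathbb R^4}(\mathcal C_{11}^3-\mathcal C_{10}^3-\mathcal C_{01}^3+\mathcal C_{00}^3).$$
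We show below that both integrals converge and that $\sigma^2>0$. Put
$$m_1=-3\,\mathcal C_{11}(0),\qquad m_2=-\frac{3}{32\pi^2},\qquad m_4=-30Im_2=\frac{45I}{16\pi^2},\qquad a=-18I,$$
$$r_\varepsilon=r+m_1\varepsilon^{-1}+m_2\log\varepsilon+m_3+m_4\,\varepsilon\log\varepsilon. \tag{1.2}$$
The constant $m_3$ depends only on the scheme and is fixed in Lemma 3.3.

To describe the limiting error, fix a smooth $\bar\rho$ on $\mathbb R^4$ with integral one, even in $x$ and supported in $B(0,1)\cap\{t\ge0\}$. For a distribution $\zeta$ supported in $\{t\ge0\}$, write $\zeta^\delta=\delta^{-5}\bar\rho(\cdot/\delta)*\zeta$. Given $b\in\mathbb R$, let $\psi_\delta[\zeta]$ be the solution of the classical linear equation
$$\psi_\delta=G_\delta*\Big(\zeta^\delta-(3\varphi_\delta^2+r_\delta)\psi_\delta-a\varphi_\delta^3-\big(am_1\delta^{-1}+2am_2\log\delta+b\big)\varphi_\delta\Big). \tag{1.3}$$
This is the linearisation of (1.1) in the noise, the coupling constant and the mass. Let $\xi'$ be a white noise independent of $\xi$, and put $\xi'_0=1_{t>0}\xi'$.

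**Theorem.** *Fix $r\in\mathbb R$ and a scheme (T) or (S), and let $\varphi_\varepsilon$ solve (1.1)–(1.2). There are a constant $b$ and a random distribution $\varphi$, defined for all times and independent of the scheme, such that the following hold for every $T>0$ as $\varepsilon\downarrow0$.*

**(a) Rates.** *If $0\le\beta<1$ and $\alpha<-\frac12-\beta$, then $\varepsilon^{-\beta}[\varphi_\varepsilon-\varphi]_{\alpha,T}\to0$ almost surely. If $\alpha<-\frac32$, then $\varepsilon^{-1}[\varphi_\varepsilon-\varphi]_{\alpha,T}$ is bounded in probability.*

**(b) Error law.** *The limit $\psi=\lim_{\delta\to0}\psi_\delta[\sigma\xi_0']$ exists in probability in $\mathcal D'$. For $\alpha<-\frac32$,*
$$\varepsilon^{-1}(\varphi_\varepsilon-\varphi)\longrightarrow\psi\quad\text{in law in }\mathscr C^\alpha,\text{ jointly with }\xi .$$

**(c) The conventional counterterm.** *Let $\tilde\varphi_\varepsilon$ be the solution with the $m_4$ term omitted from (1.2). It satisfies the almost sure statement in (a). For $\alpha<-\frac32$,*
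$$\frac{\tilde\varphi_\varepsilon-\varphi}{\varepsilon\log(1/\varepsilon)}\longrightarrow\frac{45I}{16\pi^2}\,\partial_r\varphi\quad\text{in probability in }\mathscr C^\alpha .$$
*Almost surely, $\partial_r\varphi$ exists and is not identically zero on $\{t<T\}$. Moreover $I<0$ if $0\le\chi\le1$ in case (T), or if $\rho\ge0$ in case (S).*

**(d) Optimality.** *For every $\xi$-measurable random distribution $\Psi$, we have $\mathbb P(\psi=\Psi\text{ on }\{t<T\})=0$. If $\hat\varphi_\varepsilon$ is the solution with any deterministic mass $r_\varepsilon+o(1)$, then*
$$\lim_{c\downarrow0}\ \limsup_{\varepsilon\to0}\ \mathbb P\big(|\hat\varphi_\varepsilon-\varphi|_{1,T}\le c\,\varepsilon\big)=0 .$$

The case $\beta=0$ of (a) gives Kupiainen's theorem with $t(\xi)=\infty$. For mollified noise, global convergence is already known. The new results are the sharp rates and parts (b)–(d). As in [K, Theorem 1], the initial condition is zero. We do not claim a rate in $L^p(\Omega)$.

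### 1.4 Method and credit

We use the effective force of [K] in Duch's continuous-scale form, with his truncation and remainder equation [D]. Combining this with a maximum principle follows [DGR], and is close in spirit to [MoW]. Convergence in law is transferred through an auxiliary mollification, as in work on variance blow-up [H2, GHS]. That cutoff errors act as local corrections to the parameters is Symanzik's idea [S]. For static lattice $\phi^4_3$ models such corrections were computed perturbatively by Arnold–Moore [AM].

Our stochastic estimates rest on a single finite-range averaging lemma. Applied to the difference quotient of the effective force, it leaves three surviving quantities: a white noise, a shift of the coupling and a shift of the mass. No result on singular SPDEs is used without proof.

## 2. Random multilinear forms

A *field* is a $C^s$ function on $\mathbb R^4$, not necessarily periodic, that vanishes for $t\le0$. An *$m$-form* $U$ is a symmetric $m$-linear map from fields to distributions supported in $\{t\ge0\}$. It has *range* $L$ if $\langle U(u_1,\dots,u_m),h\rangle$ depends only on the $u_i$ on $\operatorname{supp}h+\{|z|\le L,\ t\le0\}$. All our forms commute with translations by $\mathbb Z^3$. Put
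$$|U|_{\mu,z}=\sup\big\{|\langle U(u_1,\dots,u_m),h\rangle|:\ \|u_i\|_\mu\le1,\ h\text{ a $\mu$-test function at }z\big\}.$$

For a random form of range $C\mu$, we write $U=O_\mu(A)$ if
$$\sup_z\big\||U|_{\mu,z}\big\|_{L^p(\Omega)}\le C_pA\qquad\text{for all }p<\infty .$$
Constants are uniform in all scales and cutoff lengths. In Sections 2–4 the integer $s$ is increased finitely many times, which preserves earlier bounds.

For $\nu\le\mu$, a partition of unity splits a $\mu$-test function into $O((\mu/\nu)^5)$ *pieces*. Each piece is $O((\nu/\mu)^5)$ times a $\nu$-test function. Hence $U=O_\nu(A)$ implies $U=O_\mu(A)$.

**Deterministic arguments suffice.** To prove $U=O_\mu(A)$, it is enough to bound $\|\langle U(u_1,\dots,u_m),h\rangle\|_{L^p}$ uniformly over deterministic normalised arguments.

To see this, rescale to $\mu=1$ and localise each argument to a box $Q$. The embedding $H_0^{s+8}(Q)\subset H_0^{s+3}(Q)$ is trace class, also on the closed subspace of functions vanishing for $t\le0$, and $H^{s+3}\subset C^s$. Its singular value expansion writes each argument bounded in $C^{s+8}$ as $\sum a_le_l$. Here $|a_l|\lesssim\lambda_l$ with $\sum\lambda_l\lesssim1$, and the $e_l$ are fixed arguments bounded in $C^s$. Expand multilinearly and apply Minkowski's inequality.

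Call $U$ *admissible at scale $\nu$* if the following hold.

1. It has range $C\nu$. For deterministic arguments, $\langle U(u_1,\dots,u_m),h\rangle$ depends only on $(\xi,\xi')$ within distance $C\nu$ of $\operatorname{supp}h$.
2. $\mathbb EU=0$ if $m$ is even.
3. On $\{t>C\nu^2\}$, $\mathbb EU$ commutes with translations and with $x\mapsto-x$.

On that region $\mathbb EU(1,\dots,1)$ is a constant $\ell(U)$, the *local part* of $U$. Write $\Pi(u_1,\dots,u_m)=u_1\cdots u_m$. Call $U$ *diagonal* if $\mathbb EU=\ell(U)\Pi$ on that region. This includes all even $m$.

**Lemma 2.1.** *Let $U=O_\nu(A)$ be admissible at scale $\nu$, and let $\nu\le\mu\le1$. Then $|\ell(U)|\lesssim A$ and*
$$U-\ell(U)\Pi=O_\mu\big(A(\nu/\mu)^\varsigma\big),$$
*where $\varsigma=2$ in general and $\varsigma=5/2$ if $U$ is diagonal.*

*Proof.* The bound on $\ell(U)$ is immediate. Take deterministic normalised $u_i$ and $h$, and split $h$ into pieces $h_j$. The variables $\langle(U-\mathbb EU)(u_1,\dots,u_m),h_j\rangle$ have $L^p$ norm $O(A(\nu/\mu)^5)$. They fall into boundedly many classes of independent variables. The Marcinkiewicz–Zygmund inequality therefore gives
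$$U-\mathbb EU=O_\mu\big(A(\nu/\mu)^{5/2}\big).$$

It remains to bound $U^\circ=\mathbb EU-\ell(U)\Pi$ for odd $m$. Near a piece that meets $\{t\le C\nu^2\}$, the field $u_1$ has $\nu$-norm $O((\nu/\mu)^s)$, because it vanishes for $t\le0$. These pieces contribute $O(A(\nu/\mu)^s)$ in total. This settles the diagonal case.

On $\{t>C\nu^2\}$ we have $U^\circ(1,\dots,1)=0$. Hence $U^\circ(x_i,1,\dots,1)$ is translation invariant, so constant, and it vanishes by reflection symmetry. Near each remaining piece, write every $u_i$ as a constant, plus a function linear in $x$, plus a remainder. The last two terms have local $\nu$-norms $O(\nu/\mu)$ and $O((\nu/\mu)^2)$. Every nonvanishing term of the multilinear expansion thus gains a factor $(\nu/\mu)^2$. ∎

**Lemma 2.2.** *For $\delta\le\mu\le1$, let $U_\mu$ and $\partial_\mu U_\mu$ be admissible at scale $\mu$. Suppose $U_\delta=O_\delta(A\delta^e)$ and $\partial_\mu U_\mu=O_\mu(A\mu^{e-1})$. Then $U_\mu=O_\mu(A\mu^e)$ in each of these cases:*

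* *$e>0$;*
* *$-2<e<0$ and $|\ell(U_1)|\lesssim A$;*
* *$-5/2<e<0$, the forms are diagonal, and $|\ell(U_1)|\lesssim A$.*

*Proof.* Write $U_\mu=U_\delta+\int_\delta^\mu\partial_\nu U_\nu\,d\nu$. The first case follows at once. In the other two, Lemma 2.1 and $e+\varsigma>0$ give $U_\mu-\ell(U_\mu)\Pi=O_\mu(A\mu^e)$. Integrating $|\partial_\nu\ell(U_\nu)|\lesssim A\nu^{e-1}$ from $\mu$ to $1$ gives $|\ell(U_\mu)|\lesssim A\mu^e$. ∎

**Lemma 2.3.** *Suppose $U_\mu=O_\mu(A\mu^e)$ and $\partial_\mu U_\mu=O_\mu(A\mu^{e-1})$ for all $\mu\le1$. Then, for $\kappa>0$, every $L^p$ norm of $\sup_\mu\sup_{t\le T+1}\mu^{\kappa-e}|U_\mu|_{\mu,z}$ is $O(A)$.*

*Proof.* On $[2^{-l-1},2^{-l}]$, bound the supremum in $\mu$ by one value plus the integral of the derivative. The supremum in $z$ involves $O(2^{5l})$ balls and costs a factor $2^{5l/p}$. Sum over $l$ with $p>5/\kappa$. ∎

## 3. The effective force

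From now on $\varepsilon,\delta\le1/10$ and $\gamma=1/50$. Bounds containing $\kappa$ hold for every small $\kappa>0$.

### 3.1 Definition and small scales

Fix a smooth $\theta$, even in $x$, equal to $1$ near $0$ and supported in $B(0,1/100)$. Put
$$\Gamma_{\varepsilon,\mu}=\theta(\cdot/\mu)G_\varepsilon,\qquad\dot\Gamma_{\varepsilon,\mu}=\partial_\mu\Gamma_{\varepsilon,\mu},\qquad\eta_{\varepsilon,\mu}=\Gamma_{\varepsilon,\mu}*\xi_\varepsilon .$$
The kernel $\dot\Gamma_{\varepsilon,\mu}$ is smooth and supported in an annulus $|z|\asymp\mu$. Away from the origin, $G$ vanishes to infinite order at $t=0$. Scaling therefore gives, for any $s$,
$$\begin{gathered}\|\Gamma_{\varepsilon,\mu}\|_{L^1}\lesssim\mu^2,\qquad\|G_\varepsilon-G\|_{L^1}\lesssim\varepsilon^2,\\ \|\dot\Gamma_{\varepsilon,\mu}\|_\mu\lesssim\mu^{-4},\qquad\|\dot\Gamma_{\varepsilon,\mu}-\dot\Gamma_{0,\mu}\|_\mu\lesssim\mu^{-4}\min(1,\varepsilon^2/\mu^2).\end{gathered} \tag{3.1}$$
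Computing variances, and using that $\rho$ is even, gives
$$\xi_\varepsilon=O_\mu(\mu^{-5/2}),\qquad\xi_\varepsilon-\xi_0=O_\mu(\varepsilon^2\mu^{-9/2}). \tag{3.2}$$

Split $r_\varepsilon=c_1+c_2+c_3$, where
$$c_1=m_1/\varepsilon,\qquad c_2=r+m_2\log\varepsilon+m_3,\qquad c_3=m_4\varepsilon\log\varepsilon .$$
With a formal parameter $g$, let
$$V_\varepsilon[u]=\xi_\varepsilon-g(u^3+c_1u)-g^2c_2u-g^3c_3u .$$
The *effective force* is the unique formal series $F_{\varepsilon,\mu}=\sum_kg^kF^k_{\varepsilon,\mu}$ satisfying
$$F_{\varepsilon,\mu}[u]=V_\varepsilon\big[u+\Gamma_{\varepsilon,\mu}*F_{\varepsilon,\mu}[u]\big]. \tag{3.3}$$
We use only the orders $k\le10$. We have $F^0=\xi_\varepsilon$ and $F^k[u]=\sum_{m\le2k+1}F^{k,m}(u,\dots,u)$.

Each $m$-form $F^{k,m}$ is a finite sum over trees. The vertices are the monomials of $V_\varepsilon$ and the edges are convolutions with $\Gamma_{\varepsilon,\mu}$. The number of noises in a tree is odd when $m$ is even. Hence, for $\mu\ge\varepsilon$, these forms and their $\mu$-derivatives are admissible at scale $\mu$. They are diagonal for $k=1$.

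Differentiating (3.3) in $\mu$ and in $u$, and comparing, gives the flow equation
$$\partial_\mu F_\varepsilon=B_\varepsilon(F_\varepsilon,F_\varepsilon),\qquad B_\varepsilon(U,\tilde U)[u]:=U'[u]\big(\dot\Gamma_{\varepsilon,\mu}*\tilde U[u]\big). \tag{3.4}$$
By (3.1) and Hölder's inequality,
$$U=O_\mu(A),\quad\tilde U=O_\mu(\tilde A)\quad\Longrightarrow\quad B_\varepsilon(U,\tilde U)=O_\mu(\mu A\tilde A). \tag{3.5}$$
For $B_\varepsilon-B_0$ there is an extra factor $\min(1,\varepsilon^2/\mu^2)$.

To the index $(k,m)$ attach the numbers
$$n=2k+1-m,\qquad d=k+\tfrac m2-\tfrac52=m-3+\tfrac n2,\qquad\bar d=m-3+\tfrac n3 .$$
The map $B_\varepsilon$ sends indices $(k',m')$ and $(k'',m'')$ to $(k'+k'',m'+m''-1)$. Then $n=n'+n''$, $d=d'+d''+2$ and $\bar d=\bar d'+\bar d''+2$.

Order the indices by increasing $k$, and then by decreasing $m$. The $(k,m)$ component of the right side of (3.4) involves only earlier indices. All inductions below use this order.

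**Lemma 3.1.** *For $\mu\le\varepsilon$,*
$$F^{k,m}_{\varepsilon,\mu}=O_\mu\big(\mu^{d-\kappa}(\varepsilon/\mu)^{n/6}\big),$$
*and in particular it is $O_\mu(\mu^{\bar d-\kappa})$. For $k\le1$ one may take $\kappa=0$. If $n=0$, the form is deterministic and $|F^{k,m}_{\varepsilon,\mu}|_{\mu,z}\le C\mu^{m-3}$ for all $\mu\le1$.*

*Proof.* In case (T), $\eta_{\varepsilon,\mu}=0$ for $\mu\le\varepsilon$. In case (S), a variance computation gives $\xi_\varepsilon=O_\nu(\nu^{-1}\varepsilon^{-3/2})$. For $p\ge10$ and $\nu\le\mu$, the supremum of $|\dot\Gamma_{\varepsilon,\nu}*\xi_\varepsilon|$ over a ball of radius $C\mu$ therefore has $L^p$ norm $O(\varepsilon^{-3/2}(\mu/\nu)^{1/2})$. Integrating over $\nu\le\mu$, the supremum of $|\eta_{\varepsilon,\mu}|$ on that ball is $O(\mu\varepsilon^{-3/2})=O(\mu^{-1/2})$ in $L^p$.

Now estimate each tree in the supremum norm. A noise with its edge costs $\mu^{-5/2+2}$, and every other edge costs $\mu^2$. The cubic vertex and the vertices $c_1,c_2$ cost $1$, $\mu^{-1}$ and $\mu^{-\kappa}$, in agreement with their degrees $d$. The vertex $c_3$ costs $\mu^{1-\kappa}(\varepsilon/\mu)$. It has $n=6$, so it occurs at most $n/6$ times in the tree. If $n=0$, only cubic vertices occur. ∎

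### 3.2 Local parts

For $i,j\in\{0,\varepsilon\}$, put
$$P_i=\rho_i*_x\Gamma_{i,1},\qquad K_{ij}=P_i*\check P_j,\qquad S_{ij}=\mathcal C_{ij}-K_{ij}.$$
For such an array, let $\Delta^0$ denote any entry, $\Delta^1$ a difference in one index, and $\Delta^2$ the mixed difference in both indices.

**Lemma 3.2.** *For $p=0,1,2$, the function $\Delta^pS$ and all its derivatives are uniformly $O(\varepsilon^{2p})$. Moreover $|\mathcal C_{ij}(z)|\lesssim|z|^{-1}$, and*
$$|\Delta^p\mathcal C(z)|\lesssim\varepsilon^{2p}|z|^{-1-2p}\qquad\text{for }|z|\ge10\varepsilon .$$

*Proof.* Let $Q_i=\mathcal G_i-P_i$, so that $S_{ij}=Q_i*\check Q_j+P_i*\check Q_j+Q_i*\check P_j$. The functions $Q_i$ and $\varepsilon^{-2}(Q_\varepsilon-Q_0)$, with all their derivatives, are $O((1+|z|)^{-3})$, which is square integrable. Also $\|P_i\|_{L^1}\lesssim1$ and
$$|\langle P_\varepsilon-P_0,h\rangle|\lesssim\varepsilon^2\big(\|h\|_\infty+\|\nabla_x^2h\|_\infty\big). \tag{3.6}$$
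This proves the first claim. The second follows from $|\mathcal G_i(z)|\lesssim|z|^{-3}$.

On $|z|=1$ we have $K_{ij}=0$, so the third claim holds there by the first. The general case follows from $\mathcal C_{ij}(z)=\lambda^{-1}\mathcal C_{i/\lambda,j/\lambda}(z/\lambda)$ with $\lambda=|z|$. ∎

In particular, the integrals defining $I$ and $\sigma^2$ converge absolutely.

Write $\ell^{k,m}_{\varepsilon,\mu}=\ell(F^{k,m}_{\varepsilon,\mu})$ and $w_\varepsilon=3K_{\varepsilon\varepsilon}(0)+c_1=-3S_{\varepsilon\varepsilon}(0)$. Put $w_0=-3S_{00}(0)$.

**Lemma 3.3.** *We have $\ell^{1,3}_{\varepsilon,\mu}=-1$, and $m_3$ can be chosen so that*
$$\begin{aligned}\ell^{1,1}_{\varepsilon,1}&=-w_0+O(\varepsilon^2),\\ \ell^{2,1}_{\varepsilon,1}&=-r-aw_0\varepsilon+O(\varepsilon^2),\\ \ell^{2,3}_{\varepsilon,1}&=\mathrm{const}-a\varepsilon+O(\varepsilon^2).\end{aligned} \tag{3.7}$$
*For $\mu\in[\frac12,1]$ and small $\varepsilon$, we have $\ell^{2,1}_{\varepsilon,\mu}=-r-m_2\log\mu+O(\varepsilon)$ and*
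$$\ell^{3,1}_{\varepsilon,\mu}=\mu\,\ell^{3,1}_{\varepsilon/\mu,1}+\big(\mathrm{const}\cdot\mu-2am_2\varepsilon\big)\log\mu+O(\varepsilon^2). \tag{3.8}$$

*Proof.* For $k\le3$, the local parts involve noise only in a set of spatial diameter less than $1$. We may therefore compute with white noise on $\mathbb R^4$ and use scaling.

Put $\Gamma=\Gamma_{\varepsilon,1}$, $K=K_{\varepsilon\varepsilon}$, $w=w_\varepsilon$ and $v=u+\eta_{\varepsilon,1}$. Then
$$F^1[u]=-v^3-c_1v,\qquad F^2[u]=(3v^2+c_1)\,\Gamma*(v^3+c_1v)-c_2v .$$
Thus $\ell^{1,1}_{\varepsilon,1}=-w$, which gives the first line of (3.7). For constant $u$, Wick's formula gives
$$\mathbb EF^2[u]=(3u^2+w)(u^3+wu)\!\int\!\Gamma+6u(3u^2+w)\!\int\!\Gamma K+18u\!\int\!\Gamma K^2-c_2u. \tag{3.9}$$

We need two expansions. First, let $h$ be smooth, compactly supported and even in $x$. Then $h-h(0)=O(\min(|z|^2,1))$. By Lemma 3.2 and (3.1),
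$$\int\min(|z|^2,1)\,|G_\varepsilon\mathcal C_{\varepsilon\varepsilon}-G\mathcal C_{00}|\lesssim\varepsilon^2 .$$
Since $\int(G_\varepsilon\mathcal C_{\varepsilon\varepsilon}-G\mathcal C_{00})=\varepsilon I$ by scaling, we obtain
$$\int hG_\varepsilon\mathcal C_{\varepsilon\varepsilon}=\int hG\mathcal C_{00}+\varepsilon Ih(0)+O(\varepsilon^2).$$

Second, for small $\varepsilon$,
$$\int\theta G_\varepsilon\mathcal C_{\varepsilon\varepsilon}^2=\int\theta(\varepsilon\,\cdot)\big[G_1\mathcal C_{11}^2-(1-\theta)G\mathcal C_{00}^2\big]+\int\big(\theta(\varepsilon\,\cdot)-\theta\big)G\mathcal C_{00}^2 .$$
The first term is $\mathrm{const}+O(\varepsilon^2)$ by Lemma 3.2. In the second, $G\mathcal C_{00}^2$ is homogeneous of degree $-5$. Since $\partial_t\mathcal C_{00}=-G/2$ for $t>0$, we have $\int_0^\infty G\mathcal C_{00}^2\,dt=\frac23(8\pi|x|)^{-3}$, with $|x|$ the Euclidean norm. The second term therefore equals $(192\pi^2)^{-1}\log(1/\varepsilon)$.

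Substitute $K=\mathcal C_{\varepsilon\varepsilon}-S_{00}+O(\varepsilon^2)$ and use these expansions. We get
$$\int\Gamma=\mathrm{const}+O(\varepsilon^2),\qquad\int\Gamma K=\mathrm{const}+I\varepsilon+O(\varepsilon^2),$$
$$18\int\Gamma K^2=m_2\log\varepsilon+\mathrm{const}+12Iw_0\varepsilon+O(\varepsilon^2).$$
Inserting these in (3.9) proves (3.7) and fixes $m_3$. By scaling, $\ell^{2,1}_{\varepsilon,\mu}+c_2$ depends only on $\varepsilon/\mu$. This gives the formula for $\ell^{2,1}_{\varepsilon,\mu}$.

The terms of $F^3$ that contain $c_2$ or $c_3$ are
$$c_2\,\Gamma*(v^3+c_1v)+c_2(3v^2+c_1)\,\Gamma*v-c_3v .$$
By scaling, $\ell^{3,1}_{\varepsilon,\mu}=\mu\big(A_0(\varepsilon/\mu)+c_2A_1(\varepsilon/\mu)\big)-c_3$ for some function $A_0$, where
$$A_1(\varepsilon)=2w\int\Gamma+6\int\Gamma K=\mathrm{const}+6I\varepsilon+O(\varepsilon^2).$$
Comparing $(\varepsilon,\mu)$ with $(\varepsilon/\mu,1)$ gives
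$$\ell^{3,1}_{\varepsilon,\mu}=\mu\,\ell^{3,1}_{\varepsilon/\mu,1}+\big(m_2\mu A_1(\varepsilon/\mu)-m_4\varepsilon\big)\log\mu .$$
This is (3.8), because $6Im_2-m_4=36Im_2=-2am_2$. ∎

### 3.3 Convergence of the effective force

Fix $T$. For a family $U=(U^{k,m}_\mu)$ and $j\in\{0,1,2\}$, set
$$\|U\|_{(j)}=\max_{k\le10,\,m}\ \sup_{\mu\le1}\ \sup_{t\le T+1}\ \mu^{\,j+1/20-\bar d}\,|U^{k,m}_\mu|_{\mu,z}.$$

**Proposition 3.4.** *There is a family $F_0$, independent of the scheme, which is admissible and satisfies (3.4) with $\varepsilon=0$. For $0\le\varepsilon\le\mu$,*
$$F^{k,m}_{\varepsilon,\mu}=O_\mu(\mu^{d-\kappa}),\qquad F^{k,m}_{\varepsilon,\mu}-F^{k,m}_{0,\mu}=O_\mu(\varepsilon^\gamma\mu^{d-\gamma-\kappa}). \tag{3.10}$$
*For $k\le1$ one may take $\kappa=0$. Every $L^p$ norm of $\|F_0\|_{(0)}$ is finite, and every $L^p$ norm of $\|F_\varepsilon-F_0\|_{(0)}$ is $O(\varepsilon^\gamma)$.*

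*Proof.* Let $\varepsilon>0$. We prove the first bound by induction. The case $k=0$ is (3.2), and $F^{1,3}=-\Pi$. For the other indices, apply Lemma 2.2 from scale $\varepsilon$. Lemma 3.1 supplies the initial bound, and (3.4)–(3.5) bound the derivative.

If $d>0$, then $d\ge\frac12$ and the first case applies. If $d<0$ and $m$ is even, then $d\ge-\frac32$ and the local part is zero. The remaining indices are $(1,1)$ and $(2,1)$, with exponents $-1$ and $-\kappa$. Their local parts at $\mu=1$ are bounded by (3.7).

Now let $\tilde F_{\varepsilon'}$, with $0<\varepsilon'\le\varepsilon$, come from any second scheme. The same induction gives
$$F_\varepsilon-\tilde F_{\varepsilon'}=O_\mu(\varepsilon^\gamma\mu^{d-\gamma-\kappa})\qquad\text{for }\mu\ge\varepsilon .$$
Indeed, at $\mu=\varepsilon$ this is the triangle inequality. Each term in the difference of the flows contains an earlier difference or a difference of kernels. The two relevant local parts differ by $O(\varepsilon)$, by (3.7).

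For $\mu\le\varepsilon$, the triangle inequality and Lemma 3.1 give the same bounds with $\bar d$ in place of $d$. The flow gives the corresponding bounds on $\mu$-derivatives. By Lemma 2.3, $F_\varepsilon$ is Cauchy in $L^p$ for $\|\cdot\|_{(0)}$, with rate $\varepsilon^\gamma$. All the stated properties pass to the limit. ∎

## 4. First-order expansion of the effective force

Put $D_\varepsilon=\varepsilon^{-1}(F_\varepsilon-F_0)$. It satisfies
$$\partial_\mu D_\varepsilon=B_\varepsilon(D_\varepsilon,F_\varepsilon)+B_\varepsilon(F_0,D_\varepsilon)+\varepsilon^{-1}(B_\varepsilon-B_0)(F_0,F_0). \tag{4.1}$$

### 4.1 The new noise

Write $W_{\varepsilon,\nu}=D^{1,0}_{\varepsilon,\nu}$.

**Lemma 4.1.** *For $k\le1$, $(k,m)\ne(1,0)$ and $\mu\ge\varepsilon$, we have $D^{k,m}_{\varepsilon,\mu}=O_\mu(\varepsilon^\gamma\mu^{d-1-\gamma})$. For $\varepsilon\le\nu\le\nu'\le\mu$,*
$$W_{\varepsilon,\nu}=O_\mu(\mu^{-5/2}),\qquad W_{\varepsilon,\nu'}-W_{\varepsilon,\nu}=O_\mu\big((\varepsilon/\nu)^\gamma\mu^{-5/2}\big). \tag{4.2}$$

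*Proof.* The case $k=0$ is (3.2), and $D^{1,3}=0$. By (3.10) with $\kappa=0$, we have $D^{1,m}_{\varepsilon,\varepsilon}=O_\varepsilon(\varepsilon^{d-1})$.

Apply the diagonal case of Lemma 2.2 to (4.1), first for $m=2$ and then for $m=1$. The exponents are $-\frac32-\gamma$ and $-2-\gamma$. The local part $\ell(D^{1,1}_{\varepsilon,1})$ is $O(\varepsilon)$ by (3.7).

Now (4.1) gives $\partial_\nu W_{\varepsilon,\nu}=O_\nu((\varepsilon/\nu)^\gamma\nu^{-7/2})$. Lemma 2.1 yields
$$\partial_\nu W_{\varepsilon,\nu}=O_\mu\big((\varepsilon/\nu)^\gamma\nu^{-1}\mu^{-5/2}\big),\qquad W_{\varepsilon,\varepsilon}=O_\mu(\mu^{-5/2}).$$
Integrate in $\nu$. ∎

**Proposition 4.2.** *We have $\sigma^2>0$. For fixed $\delta$, the pair $(\xi,W_{\varepsilon,\delta})$ converges to $(\xi,\sigma\xi_0')$ in finite-dimensional distributions as $\varepsilon\to0$.*

*Proof.* By (4.2), we may replace $\delta$ by $\nu=\sqrt\varepsilon$ or by $1$, with an error tending to zero in every $L^p$.

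*Gaussianity.* For smooth compactly supported $h,h'$, the variable $\langle W_{\varepsilon,\nu},h\rangle+\langle\xi,h'\rangle$ is a sum of $O(\nu^{-5})$ centred variables. Each has $L^p$ norm $O(\nu^{5/2})$, and their dependency graph has bounded degree. The $l$-th cumulant is therefore $O(\nu^{5l/2-5})$, which tends to zero for $l\ge3$.

*Covariance.* The same count shows that a smooth cutoff of $h$ to $\{t<2\tau\}$ contributes variance $O(\tau)$ once $\nu^2\le\tau$. So we may assume that $h$ is supported in $\{t>\tau\}$. For small $\varepsilon$, the pair $(\xi,W_{\varepsilon,\nu})$ is stationary there. We may thus translate the test functions to late times, and then replace $\nu$ by $1$.

At late times,
$$F^{1,0}_{\varepsilon,1}=-:\!\eta_{\varepsilon,1}^3\!:-\,w_\varepsilon\eta_{\varepsilon,1}.$$
By (3.6) and $w_\varepsilon=w_0+O(\varepsilon^2)$, the first-chaos part of $\langle W_{\varepsilon,1},h\rangle$ is $O(\varepsilon)$ in $L^2$. The third-chaos part is orthogonal to $\xi$. Its covariance is the periodisation of
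$$\Sigma_\varepsilon=6\varepsilon^{-2}\big(K_{\varepsilon\varepsilon}^3-K_{\varepsilon0}^3-K_{0\varepsilon}^3+K_{00}^3\big).$$
By Lemma 3.2, $|\varepsilon^5\Sigma_\varepsilon(\varepsilon y)|\lesssim\min(|y|^{-3},|y|^{-7})$, which is integrable. Also $\varepsilon^5\Sigma_\varepsilon(\varepsilon y)$ converges pointwise to $6(\mathcal C_{11}^3-\mathcal C_{10}^3-\mathcal C_{01}^3+\mathcal C_{00}^3)(y)$. Hence $\Sigma_\varepsilon$ converges to $\sigma^2$ times the Dirac mass.

*Positivity.* Apply Plancherel's formula to $\int\Sigma_\varepsilon$, rescale, and use Fatou's lemma. With $p_3=-p_1-p_2$ in $\mathbb R^4$, this gives
$$\sigma^2\ge\frac6{(2\pi)^8}\iint\Big|\prod_{i=1}^3\hat{\mathcal G}_1(p_i)-\prod_{i=1}^3\hat G(p_i)\Big|^2dp_1\,dp_2 .$$
In both schemes, $\hat{\mathcal G}_1/\hat G\to0$ as the spatial frequency tends to infinity with the time frequency bounded. The integral is therefore positive. ∎

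### 4.2 Comparison with a linearised force

We use two choices of $\zeta$: either $\zeta=\sigma\xi_0'$, or $\zeta=W_{\varepsilon,\delta}$ with $\varepsilon\le\delta^N$. Here $N\ge2$ is a large constant fixed in Lemma 4.3.

In both cases $\zeta$ is admissible at scale $\delta$, odd in the noises, and $O_\mu(\mu^{-5/2})$ for $\mu\ge\delta$. Moving the mollifier onto the test function gives
$$\zeta^\delta-\zeta=O_\mu(\delta\mu^{-7/2})\qquad\text{for }\mu\ge\delta. \tag{4.3}$$
The supremum of $|\zeta^\delta|$ over a ball of radius $C\delta$ is $O(\delta^{-5/2})$ in every $L^p$.

In (3.3) with cutoff $\delta$, add to $V_\delta[u]$ the term
$$\vartheta\Big(g\,\zeta^\delta-g^2a(u^3+m_1\delta^{-1}u)-g^3(2am_2\log\delta+b)u\Big).$$
Let $E_\delta=E_\delta[\zeta]$ be the derivative of the resulting effective force at $\vartheta=0$. It is admissible for $\mu\ge\delta$, and
$$E^0_\delta=0,\qquad E^1_\delta=\zeta^\delta,\qquad\partial_\mu E_\delta=B_\delta(E_\delta,F_\delta)+B_\delta(F_\delta,E_\delta). \tag{4.4}$$
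Each tree of $E_\delta$ contains exactly one new vertex. For $\mu\le\delta$, a new vertex of degree $d$ costs $\mu^{d-1-\kappa}$. The proof of Lemma 3.1 therefore gives
$$E^{k,m}_{\delta,\mu}=O_\mu\big(\mu^{d-1-\kappa}(\delta/\mu)^{n/6}\big)\qquad\text{for }\mu\le\delta. \tag{4.5}$$

**Lemma 4.3.** *If $N$ is large enough, then for $\mu\in[\frac12,1]$ and up to errors $O(\delta)$,*
$$\ell(E^{2,3}_{\delta,1})=-a,\qquad\ell(E^{2,1}_{\delta,1})=-aw_0,\qquad\ell(E^{3,1}_{\delta,\mu})=2am_3-b-2am_2\log\mu .$$

*Proof.* Suppose first that $\zeta=0$. Up to order $g^3$, the perturbation is the substitution $g\mapsto g+\vartheta ag^2$ together with a mass term. Hence
$$E^2_\delta=aF^1_\delta,\qquad E^3_\delta=2aF^2_\delta+\big(2a(m_3+r)-b\big)(u+\eta_{\delta,\mu}).$$
Lemma 3.3 gives the stated values.

The remaining terms are linear in $\zeta$. For $\zeta=\sigma\xi'_0$ their expectation is zero. For $\zeta=W_{\varepsilon,\delta}$, their local parts are integrals of the quantities
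$$\varepsilon^{-1}\,\mathbb E\Big[\big(F^{1,0}_{\varepsilon,\delta}-F^{1,0}_{0,\delta}\big)(z)\prod_i\eta_{\delta,\mu}(z_i)\Big],$$
at late times, against measures of total variation $O(\delta^{-C})$.

By Wick's formula, $\mathbb E[F^{1,0}_{\varepsilon,\delta}(z)\prod_i\eta_{\delta,\mu}(z_i)]$ is a polynomial in $\delta^{-1}w_{\varepsilon/\delta}$ and the covariances $\mathbb E[\eta_{\varepsilon,\delta}(z)\eta_{\delta,\mu}(z_i)]$. Its coefficients are $O(\delta^{-C})$ and do not depend on $\varepsilon$. Each of these variables is $O(\delta^{-C})$ and lies within $O(\varepsilon^2\delta^{-C})$ of its value at $\varepsilon=0$. For the covariances this follows from (3.6) rescaled to $\delta$, since $\rho_\delta*_x\Gamma_{\delta,\mu}$ and its spatial derivatives up to order two are $O(\delta^{-5})$.

The total contribution is thus $O(\varepsilon\delta^{-C'})$, with $C'$ independent of $N$. Take $N\ge C'+1$. ∎

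**Proposition 4.4.** *There is a choice of $b$ with the following property. Let $Z$ be either*
$$D_\varepsilon-E_\delta[W_{\varepsilon,\delta}]\quad(\varepsilon\le\delta^N)\qquad\text{or}\qquad E_{\delta'}[\sigma\xi_0']-E_\delta[\sigma\xi_0']\quad(\delta'\le\delta).$$
*Then*
$$D^{k,m}_{\varepsilon,\mu}=O_\mu(\mu^{d-1-\kappa})\quad(\mu\ge\varepsilon),\qquad E^{k,m}_{\delta,\mu}=O_\mu(\mu^{d-1-\kappa})\quad(\mu\ge\delta), \tag{4.6}$$
$$Z^{k,m}_\mu=O_\mu(\delta^\gamma\mu^{d-1-\gamma-\kappa})\quad(\mu\ge\delta). \tag{4.7}$$
*In every $L^p$, the norms $\|D_\varepsilon\|_{(1)}$ and $\|E_\delta\|_{(1)}$ are $O(1)$, and $\|Z\|_{(1)}$ is $O(\delta^\gamma)$.*

*Proof.* For $k\le1$, use Lemma 4.1, (4.3) and (4.4). Let $k\ge2$, and assume (4.6)–(4.7) for all earlier indices.

*Derivatives.* Equations (4.1) and (4.4) bound $\partial_\mu D^{k,m}$ and $\partial_\mu E^{k,m}$ by $O_\mu(\mu^{d-2-\kappa})$. Subtract the two flows. A typical difference is
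$$B_\varepsilon(D_\varepsilon,F_\varepsilon)-B_\delta(E_\delta,F_\delta)=B_\varepsilon(Z,F_\varepsilon)+(B_\varepsilon-B_\delta)(E_\delta,F_\varepsilon)+B_\delta(E_\delta,F_\varepsilon-F_\delta).$$
Each term gains a factor $(\delta/\mu)^\gamma$, by the induction hypothesis, (3.1) and (3.10) respectively. The last term of (4.1) gains $\varepsilon/\mu$. The second choice of $Z$ is handled in the same way. Hence
$$\partial_\mu Z^{k,m}_\mu=O_\mu(\delta^\gamma\mu^{d-2-\gamma-\kappa}). \tag{4.8}$$

*Local parts.* For $k\ge2$ we have $d-1\ge-\frac32$. The only indices with $m$ odd and $d-1\le0$ are $(2,3)$, $(2,1)$ and $(3,1)$. For these we must show that, at $\mu=1$, the local parts of $D$ and $E$ are bounded and that of $Z$ is $O(\delta^\gamma)$. For $(2,3)$ and $(2,1)$, this follows by comparing (3.7) with Lemma 4.3.

For $(3,1)$, put $e(\varepsilon)=\ell(D^{3,1}_{\varepsilon,1})$. Subtract from (3.8) its limit as $\varepsilon\to0$, and divide by $\varepsilon$. For $\mu\in[\frac12,1]$ this gives
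$$\ell(D^{3,1}_{\varepsilon,\mu})=e(\varepsilon/\mu)-2am_2\log\mu+O(\varepsilon).$$
The logarithm is the same as in Lemma 4.3. This is the purpose of $m_4$.

Neither the earlier indices nor $\partial_\mu Z^{3,1}$ involve $b$. Take $\delta=\varepsilon^{1/N}$ and integrate (4.8) from $\mu$ to $1$. The logarithms cancel, and
$$e(\varepsilon/\mu)-e(\varepsilon)=O(\varepsilon^{\gamma/N})\qquad\text{for }\tfrac12\le\mu\le1 .$$
Summing dyadically gives $e(\varepsilon)=e_0+O(\varepsilon^{\gamma/N})$ for some $e_0$. **Define $b=2am_3-e_0$.** Since $\varepsilon\le\delta^N$ implies $\varepsilon^{\gamma/N}\le\delta^\gamma$, Lemma 4.3 gives the required bounds for $(3,1)$.

*Integration.* Lemma 2.2 now gives (4.6) for $(k,m)$, with initial bounds from (3.10) and (4.5). Then (4.7) holds at $\mu=\delta$ by the triangle inequality. Lemma 2.2 and (4.8) extend it to all $\mu\ge\delta$. This closes the induction.

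For smaller $\mu$, the same bounds hold with $\bar d$ in place of $d$, by Lemma 3.1, (4.5), (4.6) and the triangle inequality. The flows give the derivative bounds. Lemma 2.3 yields the final assertion. ∎

**Corollary 4.5.** *Almost surely, $\sup_\varepsilon\|F_\varepsilon\|_{(0)}<\infty$ and $\|F_\varepsilon-F_0\|_{(1)}=O(\varepsilon^{1-\kappa})$. Both statements hold locally uniformly in $r$, and also for the $r$-derivatives of $F_\varepsilon$.*

*Proof.* We first note a crude bound: for some $L$, all $L^p$ norms of $\|\partial_\varepsilon F_\varepsilon\|_{(0)}$ are $O(\varepsilon^{-L})$. For $k=0$ this is a Gaussian estimate. For $k\ge1$, differentiate each tree in $\varepsilon$.

The $c_i$, the suprema of $|\eta_{\varepsilon,\mu}|$ over $\mu\le1$ and bounded times, and the same quantities after applying $\partial_\varepsilon$, are bounded in $L^p$ by a fixed power of $\varepsilon^{-1}$. In case (T) this holds because the kernels are smooth. In case (S) it follows as in Lemma 3.1. An edge not attached to a noise costs at most $\mu^2/\varepsilon$, whether differentiated or not. Twice the number of such edges is at least $\bar d$, by additivity of $\bar d$. This proves the crude bound.

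Put $\varepsilon_l=l^{-1/(L+2)}$, so that $\varepsilon_l-\varepsilon_{l+1}\lesssim\varepsilon_l^{L+3}$. By Propositions 3.4 and 4.4, the supremum of $\|F_\varepsilon-F_0\|_{(j)}$ over $[\varepsilon_{l+1},\varepsilon_l]$ has $L^p$ norm $O(\varepsilon_l^\gamma)$ for $j=0$ and $O(\varepsilon_l)$ for $j=1$. Apply Borel–Cantelli with $p$ large.

Finally, $F_\varepsilon$ is a polynomial in $r$ of degree at most five. Lagrange interpolation gives the last claim. ∎

## 5. From forces to solutions

This section is pathwise, and $s$ is now fixed. All functions are periodic. Let $\|u\|_{\mu,t}$ be $\|u\|_\mu$ with the supremum restricted to times at most $t$. For $\nu\le\mu$,
$$|f|_{\mu,t}\lesssim|f|_{\nu,t},\qquad\|u\|_{\nu,t}\le\|u\|_{\mu,t},\qquad\|\dot\Gamma_{\varepsilon,\mu}*f\|_{\mu,t}\lesssim\mu|f|_{\mu,t}.$$
The bounds on forms also hold for these restricted norms. Indeed, the forms are causal, and a field can be extended beyond time $t$ by a higher-order reflection.

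### 5.1 The effective system

Drop the index $\varepsilon$ from $F$ and $\Gamma$, and set $g=1$. Write
$$F_\mu=\sum_{k\le10}F^k_\mu,\qquad H_\mu=\sum_{k,k'\le10,\ k+k'\ge11}B_\varepsilon(F^k_\mu,F^{k'}_\mu).$$
For the solution of (1.1), put
$$f=f_\varepsilon=\xi_\varepsilon-\varphi_\varepsilon^3-r_\varepsilon\varphi_\varepsilon,\qquad u_\mu=(G_\varepsilon-\Gamma_\mu)*f,\qquad R_\mu=f-F_\mu[u_\mu].$$

For fixed $\varepsilon>0$, the norm $\|u_\mu\|_{\mu,T}$ stays bounded and $R_\mu\to0$ uniformly as $\mu\to0$. In case (T) this is clear, since $\Gamma_\mu=0$ for $\mu\le\varepsilon$.

In case (S), almost surely every $\xi_\varepsilon$ is the time derivative of a function that is $\frac13$-Hölder in time. Hence $\|\dot\Gamma_\nu*f\|_{\nu,T}\le C_\varepsilon\nu^{-1/3}$, and likewise with $\xi_\varepsilon$ in place of $f$. This is integrable in $\nu$, so $u_\mu\to\varphi_\varepsilon$ and $\eta_{\varepsilon,\mu}\to0$ uniformly. Every tree with an edge then tends to zero.

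For $\mu\le\mu_0\le1$, put $\Lambda=G_\varepsilon-\Gamma_{\mu_0}$. The flow equation gives
$$\begin{aligned}u_\mu&=\Lambda*\big(F_{\mu_0}[u_{\mu_0}]+R_{\mu_0}\big)+\int_\mu^{\mu_0}\dot\Gamma_\nu*\big(F_\nu[u_\nu]+R_\nu\big)\,d\nu,\\ R_\mu&=\int_0^\mu\Big(H_\nu[u_\nu]+F'_\nu[u_\nu](\dot\Gamma_\nu*R_\nu)\Big)\,d\nu .\end{aligned} \tag{5.1}$$

### 5.2 A global bound

Assume $\|F_\varepsilon\|_{(0)}\le M$, with $M\ge1$. Let $q>0$ be a small constant, and choose $\mu_0$ with $M\mu_0^{1/30}\le q^{25}$. Put
$$\omega_\mu=q(\mu/\mu_0)^{1/4}.$$
Constants denoted $C$ do not depend on $q,M,\mu_0,T$.

For $1\le n\le21$ we have $\frac n3-\frac1{20}\ge\frac n4+\frac1{30}$. With Lemma 3.1 for $n=0$, this gives
$$|F^{k,m}_\mu|_{\mu,z}\le\begin{cases}q^4\mu^{m-3}\omega_\mu^n,&n\ge1,\\ C\mu^{m-3},&n=0.\end{cases} \tag{5.2}$$
Consequently, if $\|u\|_{\mu,t}\le\omega_\mu/\mu$, then
$$\begin{gathered}|F^k_\mu[u]|_{\mu,t}\le C\mu^{-3}\omega_\mu^{2k+1},\qquad|H_\mu[u]|_{\mu,t}\le C\mu^{-4}\omega_\mu^{23},\\ |F_\mu[u]+u^3|_{\mu,t}\le Cq^4\mu^{-3}\omega_\mu .\end{gathered} \tag{5.3}$$
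Each derivative in $u$ costs a factor $C\mu/\omega_\mu$. In particular, $F'_\mu[u]$ has norm at most $C\mu^{-2}\omega_\mu^2$.

**Proposition 5.1.** *If $q$ is small enough, there is $\varepsilon_0=\varepsilon_0(q,\mu_0,T)>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $\mu\le\mu_0$,*
$$\|u_\mu\|_{\mu,T}\le\mu^{-1}\omega_\mu,\qquad|R_\mu|_{\mu,T}\le\mu^{-3}\omega_\mu^{21}. \tag{5.4}$$

*Proof.* Let $\mathcal N(t)=\sup_{\mu\le\mu_0}\mu\omega_\mu^{-1}\|u_\mu\|_{\mu,t}$. The expression under the supremum tends to zero as $\mu\to0$, uniformly in $t\le T$. Hence $\mathcal N$ is continuous, and $\mathcal N(0)=0$. We show that $\mathcal N(t)\le1$ implies both $\mathcal N(t)\le\frac12$ and the bound on $R$ up to time $t$.

*Small scales.* By (5.1) and (5.3),
$$|R_\mu|_{\mu,t}\le C\int_0^\mu\big(\nu^{-3}\omega_\nu^{23}+\omega_\nu^2|R_\nu|_{\nu,t}\big)\frac{d\nu}\nu .$$
Gronwall's lemma gives $|R_\mu|_{\mu,t}\le C\mu^{-3}\omega_\mu^{23}\le\mu^{-3}\omega_\mu^{21}$. Therefore
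$$|f+u_\mu^3|_{\mu,t}\le Cq^4\mu^{-3}\omega_\mu,\qquad|f|_{\mu,t}\le Cq^2\mu^{-3}\omega_\mu. \tag{5.5}$$
Integrating $\partial_\mu u_\mu=-\dot\Gamma_\mu*f$ gives
$$\|u_\mu-u_{\mu_0}\|_{\mu,t}\le Cq^2\omega_\mu/\mu. \tag{5.6}$$

*The top scale.* Now take $\mu=\mu_0$, and let $v=(G-\Gamma_{0,\mu})*f$. The kernels defining $v$ and $u_\mu$ differ by $O(\varepsilon^2)$ in every Schwartz seminorm. For $\varepsilon\le\varepsilon_0$ we thus have $\|v-u_\mu\|_{\mu,t}\le q^2/\mu$, and so $\|v\|_{\mu,t}\le2q/\mu$.

We have $(\partial_t-\Delta)v=J*f$, where $J=(\partial_t-\Delta)(G-\Gamma_{0,\mu})$. This $J$ is a smooth mollifier at scale $\mu$, with integral one and support in nonnegative times. By (5.5), $\|J*f\|_{\mu,t}\le Cq^3\mu^{-3}$. Write
$$(\partial_t-\Delta+q^2\mu^{-2})v=J*f+q^2\mu^{-2}v .$$
The spatial gradient of the kernel $e^{-q^2t/\mu^2}G$ has $L^1$ norm $C\mu/q$. Hence $\|\mu\nabla_xv\|_{\mu,t}\le Cq^2/\mu$. Using the equation for time derivatives, all scaled derivatives of $v$ of orders $1$ to $s$ are at most $Cq^2/\mu$.

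It follows that $|J*u_\mu^3-v^3|\le Cq^4\mu^{-3}$. With (5.5), this gives
$$|(\partial_t-\Delta)v+v^3|\le Cq^4\mu^{-3}\qquad\text{up to time }t .$$
Since $v$ is periodic and initially zero, the maximum principle gives $|v|\le Cq^{4/3}/\mu$. Thus $\|u_{\mu_0}\|_{\mu_0,t}\le Cq^{4/3}/\mu_0$. With (5.6), we obtain $\mathcal N(t)\le Cq^{1/3}\le\frac12$. ∎

### 5.3 Stability and linearisation

Write (5.1) as $Y=\mathcal T(X,Y)$, with data $X=(F,\dot\Gamma,\Lambda)$ and unknown $Y=(u_\mu,R_\mu)_{\mu\le\mu_0}$.

For a causal kernel $A$, let $\|A\|_{\mathrm{op},\mu}$ be the best constant $c$ such that $\|A*f\|_{\mu,t}\le c|f|_{\mu,t}$ for all $t\le T$. For $j=0,1,2$ define Banach norms
$$\|X\|_{(j)}=\|F\|_{(j)}+\sup_\mu\mu^{j-1}\|\dot\Gamma_\mu\|_{\mathrm{op},\mu}+\|\Lambda\|_{\mathrm{op},\mu_0},$$
$$\|Y\|_{(j)}=\sup_{0\le t\le T}e^{-\lambda t}\sup_{\mu\le\mu_0}\mu^j\max\big(\mu\omega_\mu^{-1}\|u_\mu\|_{\mu,t},\ \mu^3\omega_\mu^{-21}|R_\mu|_{\mu,t}\big).$$
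The constant $\lambda$ is chosen below. Let $X_\varepsilon$ be the data with cutoff $\varepsilon\ge0$. By the kernel bounds above, the kernel components of $X_\varepsilon-X_0$ have norm $O(\varepsilon^j)$. A family of forms alone is regarded as data with zero kernel components.

Let $\mathcal K$ be the closed convex set of all $Y$ satisfying (5.4). From here on, implicit constants may depend on $M$ and $T$.

**Lemma 5.2.** *Let $X,\tilde X$ be data of the form $X_\varepsilon$, with possibly different cutoffs and masses, whose forces have $\|\cdot\|_{(0)}\le M$. Let $Y,\tilde Y\in\mathcal K$ solve the corresponding systems. If $\|\dot X\|_{(j)}<\infty$, the linearised equation*
$$\dot Y=\partial_X\mathcal T(X,Y)\dot X+\partial_Y\mathcal T(X,Y)\dot Y$$
*has a unique solution $\dot Y=L_X\dot X$ with $\|\dot Y\|_{(j)}<\infty$. Moreover,*
$$\|\tilde Y-Y\|_{(j)}\lesssim\|\tilde X-X\|_{(j)},\qquad\|L_X\dot X\|_{(j)}\lesssim\|\dot X\|_{(j)},$$
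$$\|\tilde Y-Y-L_X(\tilde X-X)\|_{(2)}\lesssim\|\tilde X-X\|_{(1)}^2,$$
$$\|(L_{\tilde X}-L_X)\dot X\|_{(2)}\lesssim\|\tilde X-X\|_{(1)}\|\dot X\|_{(1)}.$$

*Proof.* For $j\le2$,
$$\int_\mu^{\mu_0}\nu^{-2-j}\omega_\nu\,d\nu\le C\mu^{-1-j}\omega_\mu,\qquad\int_0^\mu\nu^{-4-j}\omega_\nu^{21}\,d\nu\le C\mu^{-3-j}\omega_\mu^{21}. \tag{5.7}$$
The second inequality uses $21/4>5$. By (5.3), every $Y$-dependent integrand in (5.1) has a spare factor $\omega_\nu^2$ relative to (5.7). On $\mathcal K$, the integrals therefore contribute at most $Cq^2\le\frac14$ to the norm of $\partial_Y\mathcal T$.

The kernel $\Lambda$ is smooth, decays rapidly in space, and vanishes to infinite order at $t=0$, uniformly in $\varepsilon$. Splitting it smoothly at times of order $\tau$ gives
$$\|\Lambda*f\|_{\mu_0,t}\lesssim\tau|f|_{\mu_0,t}+C_\tau|f|_{\mu_0,t-\tau}.$$
Its contribution to $\partial_Y\mathcal T$ is thus $O(\tau+C_\tau e^{-\lambda\tau})$. Choose $\tau$ small and then $\lambda$ large. Then $\partial_Y\mathcal T$ has norm at most $\frac12$ on $\mathcal K$, for each $j$.

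The map $\mathcal T$ is a finite sum of multilinear expressions in $X$ and $Y$. Each is bounded from arguments with norms $(j_1),\dots,(j_l)$ to the norm $(j_1+\dots+j_l)$, provided this sum is at most $2$. This follows again from (5.7). Compared with (5.2), a general form with $n=0$ loses a factor $\nu^{-1/20}$. At most two such losses occur in a term, and the spare factor $\omega_\nu^2\asymp\nu^{1/2}$ absorbs them.

The first two estimates now follow from the contraction bound. The last two follow from Taylor's formula, since the second derivative of $\mathcal T$ maps $(1)\times(1)$ boundedly to $(2)$. ∎

The total force $f=F_{\mu_0}[u_{\mu_0}]+R_{\mu_0}$ is a polynomial in $(X,Y)$. Denote its linearisation along $(\dot X,L_X\dot X)$ by $\mathcal L_X\dot X$. The four estimates of Lemma 5.2 then also hold for $f$ and $\mathcal L$, with the norm $|\cdot|_{1,T}$ on the left.

**Lemma 5.3.** *If $\delta\le\varepsilon_0$ and $\|F_\delta\|_{(0)}\le M$, then $\psi_\delta[\zeta]=G_\delta*\mathcal L_{X_\delta}E_\delta[\zeta]$ up to time $T$.*

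*Proof.* Let $\dot f$ be the continuous function in parentheses in (1.3), and put $\dot F=E_\delta[\zeta]$. Define $\dot u$ and $\dot R$ by
$$\dot u_\mu=(G_\delta-\Gamma_{\delta,\mu})*\dot f,\qquad\dot f=\dot F_\mu[u_\mu]+F'_\mu[u_\mu]\dot u_\mu+\dot R_\mu. \tag{5.8}$$
By (4.4), they satisfy the linearisation of (5.1) in differential form.

As in Section 5.1, $\|\dot u_\mu\|_{\mu,T}$ is bounded, and (1.3) says exactly that $\dot R_\mu\to0$ as $\mu\to0$. So the integrated equations hold. The source term in the equation for $\dot R$ is $O(\nu^{-5}\omega_\nu^{21})$. Gronwall's lemma gives $\|(\dot u,\dot R)\|_{(1)}<\infty$. Uniqueness in Lemma 5.2 finishes the proof. ∎

## 6. Proof of the theorem

Fix $T$. Let $\Omega_M$ be the event that $\|F_\varepsilon\|_{(0)}\le M$ for all $\varepsilon\in[0,1/10]$ and all mass parameters within distance $1$ of $r$. By Corollary 4.5, $\mathbb P(\Omega_M)\uparrow1$. All pathwise estimates below are made on $\Omega_M$.

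We use the following Schauder bounds. If $\alpha<-2$, then uniformly in $\varepsilon\ge0$,
$$[G_\varepsilon*f]_{\alpha+2,T}\lesssim[f]_{\alpha,T},\qquad[(G_\varepsilon-G)*f]_{\alpha+1,T}\lesssim\varepsilon[f]_{\alpha,T}. \tag{6.1}$$
For the first, write $G_\varepsilon=\Gamma_\mu+\int_\mu^1\dot\Gamma_\nu\,d\nu+(G_\varepsilon-\Gamma_1)$ and use (3.1). The second is the geometric mean of the first and the bound $|(G_\varepsilon-G)*f|_{\mu,T}\lesssim\varepsilon^2|f|_{\mu,T}$.

### Part (a)

By Corollary 4.5, Proposition 5.1 and Lemma 5.2, $Y_\varepsilon$ converges in the norm $(1)$ to the unique solution $Y_0\in\mathcal K$ with data $X_0$. Hence $f_\varepsilon\to f_0$. Define $\varphi=G*f_0$. It does not depend on the scheme, because $X_0$ does not.

The identity $f=F_\mu[u_\mu]+R_\mu$ holds for all $\mu\le\mu_0$, also in the limit. Use (5.3) for $k\ge1$, Lemma 5.2, and $\frac94+\frac1{20}<\frac{12}5$. For two data as in that lemma, we obtain
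$$[f-F^0]_{-9/4,T}\lesssim1,\qquad[(\tilde f-\tilde F^0)-(f-F^0)]_{-12/5-j,T}\lesssim\|\tilde X-X\|_{(j)}. \tag{6.2}$$

The standard regularity of white noise gives, almost surely and for all $\varepsilon$,
$$[\xi_\varepsilon]_{-5/2-\kappa,T}=O(1),\qquad[\xi_\varepsilon-\xi_0]_{-7/2-\kappa,T}=O(\varepsilon).$$
Write $\varphi_\varepsilon-\varphi=G*(f_\varepsilon-f_0)+(G_\varepsilon-G)*f_\varepsilon$. By (6.1) and (6.2), with almost surely finite constants,
$$[\varphi_\varepsilon-\varphi]_{-1/2-\kappa,T}=O(1),\qquad[\varphi_\varepsilon-\varphi]_{-3/2-\kappa,T}=O\big(\varepsilon+\|F_\varepsilon-F_0\|_{(1)}\big).$$
The last expression is $O(\varepsilon)$ in probability by Proposition 4.4, and $O(\varepsilon^{1-\kappa})$ almost surely by Corollary 4.5. Interpolating between the two bounds proves (a). Since $\varphi$ is the limit of $\varphi_\varepsilon$, its definition is consistent in $M$ and $T$.

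### Part (b)

By Proposition 4.4, $E_\delta[\sigma\xi_0']$ converges in $L^p$, for the norm $(1)$, to a limit $E_0[\sigma\xi_0']$. By Lemmas 5.2 and 5.3, $\psi_\delta[\sigma\xi_0']$ converges in probability to
$$\psi=G*\mathcal L_{X_0}E_0[\sigma\xi_0'].$$

Let $\delta\le\varepsilon_0$ and $\varepsilon\le\delta^N$, and write $E_\delta=E_\delta[W_{\varepsilon,\delta}]$. The kernel components of $\varepsilon^{-1}(X_\varepsilon-X_0)$ are $O(\varepsilon)$ in the norm $(2)$. The same lemmas therefore give
$$\begin{aligned}\big|\varepsilon^{-1}(\varphi_\varepsilon-\varphi)-\psi_\delta[W_{\varepsilon,\delta}]\big|_{1,T}\lesssim{}&\varepsilon+\varepsilon^{-1}\|X_\varepsilon-X_0\|_{(1)}^2+\|D_\varepsilon-E_\delta\|_{(1)}\\&+\big(\delta^2+\|X_\delta-X_0\|_{(1)}\big)\|E_\delta\|_{(1)} .\end{aligned}$$
By Proposition 4.4, the right side has expectation $O(\delta^\gamma)$.

Now fix $\delta$. By (4.2), the mollified fields $(W_{\varepsilon,\delta})^\delta$ are tight in $C([0,T]\times\mathbb T^3)$. By Proposition 4.2, they converge in law to $(\sigma\xi'_0)^\delta$, jointly with $\xi$. Since the law of $\xi$ is fixed, Lusin's theorem extends this to joint convergence with measurable functions of $\xi$, in particular with $\varphi_\delta$.

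The solution of (1.3) depends continuously on $(\varphi_\delta,\zeta^\delta)$ in the supremum norm. Hence $\psi_\delta[W_{\varepsilon,\delta}]\to\psi_\delta[\sigma\xi'_0]$ in law, jointly with $\xi$.

Let $\varepsilon\to0$, then $\delta\to0$, then $M\to\infty$. This proves convergence of the finite-dimensional distributions. Tightness follows from (a) and the compact embedding $\mathscr C^{\alpha'}\subset\mathscr C^\alpha$ for $\alpha<\alpha'<-\frac32$.

### Parts (c) and (d)

Indicate the mass parameter by a superscript. By Corollary 4.5,
$$X^{r+\beta}_\varepsilon-X^r_\varepsilon=\beta\,\partial_rF_0+o(\beta)$$
in the norm $(1)$ as $(\varepsilon,\beta)\to0$, with $\varepsilon\ge0$. The same difference is $O(\beta)$ in the norm $(0)$. By (6.1) and (6.2), $[\varphi_\varepsilon^{r+\beta}-\varphi^r_\varepsilon]_{-2/5,T}=O(\beta)$. Lemma 5.2 then gives, almost surely in $\mathscr C^\alpha$ for $\alpha<-\frac25$,
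$$\beta^{-1}(\varphi^{r+\beta}_\varepsilon-\varphi^r_\varepsilon)\longrightarrow G*\mathcal L_{X_0}\partial_rF_0=\partial_r\varphi. \tag{6.3}$$
Take $\beta=m_4\varepsilon\log(1/\varepsilon)$, so that $\varphi^{r+\beta}_\varepsilon=\tilde\varphi_\varepsilon$. With (a), this proves the convergence statements in (c).

*The sign of $I$.* In case (T) with $0\le\chi\le1$, we have $0\le G_1\mathcal C_{11}\le G\mathcal C_{00}$, and the second inequality is strict for $0<t<1$. In case (S),
$$I=\frac1{(2\pi)^3}\int_{\mathbb R^3}\frac{\hat\rho(p)^2-1}{4|p|^4}\,dp,$$
which is negative if $\rho\ge0$.

*Non-degeneracy.* Let $\xi''$ be a third independent white noise. Let $\dot F$ be either $\partial_rF_0$ or $E_0[\sigma\xi_0']-E_0[\sigma\xi_0'']$, and put $\dot f=\mathcal L_{X_0}\dot F$. The identities (5.8) hold with $\delta=0$. They follow by passing to the limit in difference quotients in $r$ in the first case, and in $\delta$ in the second.

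Suppose that $G*\dot f=0$ on $\{t<T\}$, and let $0<T'<T$. Then $\dot f$ and $\dot u_\mu$ vanish on $\{t<T\}$, so
$$|\dot F_\mu[u_\mu]|_{\mu,T'}=|\dot R_\mu|_{\mu,T'}\longrightarrow0\qquad\text{as }\mu\to0. \tag{6.4}$$
We show that this has probability zero. We use the standard fact that, almost surely, white noise has infinite $[\,\cdot\,]_{\alpha,T'}$ norm for every $\alpha>-\frac52$.

Since $[f_0]_{-5/2-\kappa,T}<\infty$, we have $\|u_\mu\|_{\mu,T}=O(\mu^{-1/2-\kappa})$. The limiting forms satisfy (3.10) and (4.6), respectively, at all scales. By their flow equations and Lemma 2.3, they do so pathwise as well.

* Let $\dot F=\partial_rF_0$. Orders $k\le1$ vanish. Orders $k\ge3$ contribute $O(\mu^{1/2-\kappa})$. Order $2$ equals $-(u_\mu+\eta_{0,\mu})$, which tends to $-\varphi$ in $\mathcal D'$. So (6.4) forces $\varphi=0$, and hence $f_0=0$, on $\{t<T'\}$. By (6.2), $\xi$ would have regularity $-\frac94$ there. This has probability zero, which completes (c).

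* Let $\dot F=E_0[\sigma\xi'_0]-E_0[\sigma\xi''_0]$. Order $0$ vanishes, and order $1$ is $\sigma(\xi_0'-\xi''_0)$. Orders $k\ge2$ contribute $O(\mu^{-3/2-\kappa})$. Since $\sigma>0$, (6.4) would give $\xi'-\xi''$ regularity $-2$. This also has probability zero.

Thus two copies of $\psi$ that are conditionally independent given $\xi$ almost surely differ on $\{t<T\}$. For $\xi$-measurable $\Psi$, it follows that
$$\mathbb E\big[\mathbb P(\psi=\Psi\text{ on }\{t<T\}\mid\xi)^2\big]=0 .$$
This is the first claim of (d).

Finally, let $\hat\varphi_\varepsilon=\varphi_\varepsilon^{r+\beta_\varepsilon}$ with $\beta_\varepsilon\to0$, and put $h_\varepsilon=\max(\varepsilon,|\beta_\varepsilon|)$. Every sequence $\varepsilon\to0$ has a subsequence along which $(\varepsilon,\beta_\varepsilon)/h_\varepsilon\to(a_1,a_2)\ne(0,0)$. By (b) and (6.3), along that subsequence,
$$h_\varepsilon^{-1}(\hat\varphi_\varepsilon-\varphi)\longrightarrow a_1\psi+a_2\,\partial_r\varphi\quad\text{in law}.$$
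This limit is almost surely nonzero on $\{t<T\}$. Since $h_\varepsilon\ge\varepsilon$, the portmanteau theorem gives the second claim of (d). ∎
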